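\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Cs}{$C^*$-algebra}
\newcommand{\sh}{$^*$-homomorphism}

\begin{document}

\title{Ideal-preserving zero homotopies and inductive limits of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kirchberg and R\o rdam proved that a separable, nuclear, strongly purely infinite \Cs{} which is zero-homotopic in an ideal-system preserving way is stable, absorbs $\cO_2$, and is an inductive limit of algebras $C_0(\Gamma,v)\otimes M_k$ over finite pointed graphs. We give a short proof that uses neither ideal-related $KK$-theory nor any reduction of dimension. The graphs it produces are stars, so the algebras in the limit are finite direct sums of cones $C_0((0,1],M_k)$.

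As an application, a separable, nuclear, $\cO_2$-absorbing \Cs{} is a limit of this kind exactly when none of its quotients has a non-zero projection.
\end{abstract}

\section{Introduction}

Pure infiniteness was introduced by Cuntz \cite{Cuntz} for simple \Cs s, and by Kirchberg and R\o rdam \cite{KR1} in general. In a purely infinite \Cs{}, if a positive element $a$ lies in the ideal generated by a positive element $b$, then $a$ is a limit of elements $r^*br$. A refinement called \emph{strong} pure infiniteness amounts, for separable, nuclear, stable \Cs s, to tensorial absorption of $\cO_\infty$ \cite{KR2}. R\o rdam \cite{RorAH} found that such an algebra can nevertheless be an inductive limit of algebras $C_0((0,1],M_k)$.

Kirchberg and R\o rdam explained this example in terms of homotopy. A \Cs{} $A$ is \emph{homotopic to zero} if there is a point-norm continuous path $\{\rho_t\}_{t\in[0,1]}$ of $^*$-endomorphisms of $A$ with $\rho_0=0$ and $\rho_1=\Id_A$. It is \emph{zero-homotopic in an ideal-system preserving way} if the path can be chosen with $\rho_t(J)\subseteq J$ for all $t$ and all ideals $J$. The main result of \cite{KR3}, Theorem~5.12 there, concerns a separable, nuclear, strongly purely infinite \Cs{} $A$ with the latter property. It says that $A\cong A\otimes\cO_2\otimes\cK$, and that $A$ is an inductive limit, with injective connecting maps, of algebras $C_0((\Gamma,v),M_k)$ of matrix-valued functions on a finite graph $\Gamma$ that vanish at a point $v$.

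The original proof, which is the only one we know of, has three parts. First, $\cO_2$-absorption is deduced from Kirchberg's classification by ideal-related $KK$-theory \cite{Kir}; see \cite{GabeOinf} for a full proof of that classification. Next, $A$ is approximated locally by algebras $C_0(X,M_k)$, with no control on $X$. This uses a completely positive map from $A$ into an Abelian subalgebra of a limit algebra, its Kasparov--Stinespring dilation, and integrals against a quasi-central approximate unit. Finally, $X$ is replaced by a graph by perturbing joint spectra in $C_0(X)\otimes\cO_2$.

We replace these three parts by two observations. The first is that the sum $\rho_0\oplus\rho_{1/N}\oplus\cdots\oplus\rho_{(N-1)/N}$ nearly absorbs $\Id_A$ and is also nearly a direct summand of $\Id_A$. This gives $\cO_2$-absorption and a uniqueness theorem for \sh s in one step. The second is that a model for $\Id_A$ can be written down directly. Given a primitive ideal $P$, the homotopy and Voiculescu's theorem provide a path of almost multiplicative maps $A/P\to M_k$ that starts at zero. We evaluate this path at a positive contraction $h\in A$ supported near $P$. A finite direct sum of the resulting maps has almost the same norm as $\Id_A$ in every quotient, and by uniqueness that is enough. No space other than the interval appears.

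Several ingredients come from earlier work. The plan of comparing $\Id_A$ with a model in a limit algebra is that of \cite{KR3}, and so is the Hahn--Banach argument behind Lemma~\ref{lm:HB}, which we prove in full. Summing a homotopy over a partition of the interval is a familiar device; see \cite{Dad,Phi}. The closest precedent for our model is due to Bosa, Gabe, Sims and White \cite{BGSW}. To compute nuclear dimension, they attach quasidiagonal approximations of quotients, or of their cones, to positive elements of ideals. They obtain order zero maps, which they organize by finite sublattices of the ideal lattice. Here the homotopy parameter runs along the spectrum of $h$, which makes the model multiplicative, and a covering of $\Prim(A)$ replaces the sublattices.

Section~2 lists the results that the proof quotes, all of which predate \cite{KR3}, and contains two elementary lemmas. Section~3 passes from local approximation to inductive limits. The first observation is proved in Section~4. The second, and the main theorem, are proved in Section~5. In Section~6, which the main theorem does not depend on, we answer part of a question from \cite{KR3}.

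\section{Preliminaries}

Ideals are closed and two-sided, and $I_B(b)$ is the ideal of $B$ generated by $b$. We write $\widetilde B$ for $B$ with a unit adjoined and $\cM(B)$ for its multiplier algebra. We regard $A$ as a subalgebra of $A_\infty=\ell_\infty(A)/c_0(A)$. For $Q\in\Prim(A)$ and $x\in M_n(A)$, the norm of the image of $x$ in $M_n(A/Q)$ is denoted by $\|x\|_Q$.

Besides basic representation theory, we use the following results.

\begin{itemize}
\item[(A)] Strongly purely infinite \Cs s are purely infinite \cite[Section~5]{KR2}. A separable, purely infinite \Cs{} with no non-zero unital quotient is stable \cite[Theorem~4.24]{KR1}. A separable, nuclear, stable, strongly purely infinite \Cs{} absorbs $\cO_\infty$ \cite[Theorem~8.6]{KR2}. As in \cite{KR3}, these facts serve to translate the hypothesis.

\item[(B)] Let $A$ be separable and $n\in\{2,\infty\}$. Then $A\cong A\otimes\cO_n$ if and only if there is a sequence of unital \sh s $\cO_n\to\cM(A)$ that asymptotically commute with $A$ \cite[Section~7.2]{RorBook}.

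\item[(C)] A \Cs{} $D$ that is homotopic to zero is quasidiagonal (Voiculescu \cite{Voi}; see also \cite[Section~7.3]{BO}). That is, for every finite $G\subseteq D$ and $\ep>0$ there is a completely positive contraction $\mu\colon D\to M_k$ with
\[
\|\mu(xy)-\mu(x)\mu(y)\|<\ep,\qquad \|\mu(x)\|>\|x\|-\ep,\qquad x,y\in G.
\]
Since $\mu$ is contractive, the same holds for compact $G$.

\item[(D)] If $A$ is nuclear and $C$ is any \Cs{}, then each ideal of $A\otimes C$ is the closed linear span of the elementary tensors in it (Blackadar \cite[Theorem~3.3]{Bla}; see also \cite[Corollary~9.4.6]{BO}).

\item[(E)] Finite direct sums of algebras $C_0((0,1],M_k)$ are projective: every \sh{} from one of them into a quotient $E/J$ lifts to a \sh{} into $E$ \cite[Chapter~10]{Lor}.

\item[(F)] For $a\in A$ and $r>0$, the set $\{Q:\|a\|_Q>r\}$ is open in $\Prim(A)$, and the set $\{Q:\|a\|_Q\ge r\}$ is quasi-compact \cite[3.3.2 and 3.3.7]{Dix}.
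\end{itemize}

We compare maps up to unitary equivalence after adding zeros. For \sh s this corresponds to the approximate Murray--von Neumann equivalence of \cite{GabeO2}. We identify $x\in M_n(B)$ with $x\oplus0\in M_r(B)$ for $r\ge n$.

\begin{definition}
Let $\varphi$ and $\psi$ be arbitrary maps from $A$ into matrix algebras over $B$, and let $F\subseteq A$ be finite. Put
\[
d_F(\varphi,\psi)=\inf_u\,\max_{a\in F}\|u^*\varphi(a)u-\psi(a)\|,
\]
where $u$ runs through the unitaries of $M_r(\widetilde B)$ for all large $r$. Write $\varphi\sim\psi$ if $d_F(\varphi,\psi)=0$ for every $F$.
\end{definition}

Each $d_F$ is a pseudometric. It is not affected by permuting direct summands or by deleting zero summands, and $d_F(\varphi\oplus\chi,\psi\oplus\chi)\le d_F(\varphi,\psi)$.

A rectangular matrix $T$ over $\cM(A)$ is called \emph{unitary} if $T^*T$ and $TT^*$ are identity matrices. A unitary $1\times n$ matrix $T$ gives an isomorphism $x\mapsto TxT^*$ from $M_n(A)$ onto $A$, and this isomorphism preserves each $\|\cdot\|_Q$. Such matrices exist for all $n$ when $A$ is stable.

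\begin{lemma}\label{lm:stable}
Let $A$ be stable, and let $\varphi\colon A\to M_n(A)$ be a map with $d_F(\varphi,\Id_A)<\ep$. Then there is a unitary $1\times n$ matrix $T$ over $\cM(A)$ with $\|T\varphi(a)T^*-a\|<\ep$ for all $a\in F$.
\end{lemma}

\begin{proof}
Choose $r\ge n$ and a unitary $u\in M_r(\widetilde A)$ with $\|u^*(\varphi(a)\oplus0)u-a\oplus0\|<\ep$ for $a\in F$. Write $A=A_0\otimes\cK(H)$. Up to an arbitrarily small error, $\varphi(F)$ lies in $A_0\otimes\cK(H_0^n)$ for some finite-dimensional $H_0\subseteq H$. Take a unitary operator $H^r\to H^n$ that maps $H_0^n\oplus0$ identically onto $H_0^n$. It defines a unitary $n\times r$ matrix $R$ over $\cM(A)$ such that $R^*\varphi(a)R$ is as close as we like to $\varphi(a)\oplus0$ for $a\in F$. In the same way there is a unitary $1\times r$ matrix $S$ with $S^*aS$ as close as we like to $a\oplus0$. Put $T=Su^*R^*$.
\end{proof}

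The next lemma lets us recognize ideals of $A_\infty$ from norms in quotients of $A$.

\begin{lemma}\label{lm:ideals}
Let $A$ be purely infinite, and let $x,y\in A_\infty$ be represented by $(x_j)$ and $(y_j)$. Suppose that for each $\ep>0$ and all large $j$ we have $\|x_j\|_Q\le\|y_j\|_Q+\ep$ for every $Q\in\Prim(A)$. Then $x\in I_{A_\infty}(y)$.
\end{lemma}

\begin{proof}
Passing to absolute values, we may assume that all $x_j$ and $y_j$ are positive. Fix $\ep>0$. For large $j$, every primitive ideal that contains $(y_j-\ep)_+$ also contains $(x_j-2\ep)_+$. Hence $(x_j-2\ep)_+\in I_A((y_j-\ep)_+)$, and there is $r_j\in A$ with
\[
\|r_j^*(y_j-\ep)_+r_j-(x_j-2\ep)_+\|<1/j.
\]
The elements $z_j=(y_j-\ep)_+^{1/2}r_j$ form a bounded sequence. Its class $z\in A_\infty$ satisfies $z^*z=(x-2\ep)_+$ and $g(y)z=z$, where $g(t)=\min\{t/\ep,1\}$. Thus $(x-2\ep)_+\in I_{A_\infty}(y)$ for every $\ep>0$.
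\end{proof}

\section{Local and global approximation by cones}

By a \emph{building block} we mean a \Cs{} isomorphic to the direct sum of $m$ copies of $C_0((0,1],M_k)$, for some $m\ge0$ and $k\ge1$. This algebra is $C_0((\Gamma,v),M_k)$, where $\Gamma$ is the star with $m$ edges and $v$ is its centre. Building blocks are finitely generated. We show that local approximation by building blocks yields an increasing sequence of them.

\begin{lemma}\label{lm:image}
If $A$ has no non-zero projections, then the image of a building block under a \sh{} into $A$ is a building block.
\end{lemma}

\begin{proof}
The image is isomorphic to $\bigoplus_{i=1}^mC_0(Y_i,M_k)$ for some relatively closed sets $Y_i\subseteq(0,1]$. If $s\in(0,1]\setminus Y_i$, then $Y_i\cap[s,1]$ is compact and open in $Y_i$. It must be empty, since there are no non-zero projections. So $Y_i$ is either empty or an interval $(0,t_i]$.
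\end{proof}

The following is a standard intertwining argument; compare \cite[Lemma~15.2.2]{Lor} and \cite[Section~3]{Thi}.

\begin{proposition}\label{prop:local}
Let $A$ be a separable \Cs{} without non-zero projections. Suppose that for every finite $F\subseteq A$ and $\ep>0$ there is a \sh{} $\iota$ from a building block $B$ into $A$ with $\dist(a,\iota(B))<\ep$ for $a\in F$. Then $A$ is the closure of the union of an increasing sequence of building blocks.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:image} there are building blocks $D_j\subseteq A$ with $\dist(a,D_j)\to0$ for all $a\in A$. The image of $\prod_jD_j$ in $A_\infty$ therefore contains $A$. By (E), the inclusion into $A$ of any building block $B\subseteq A$ is a point-norm limit of \sh s $B\to D_j$.

Let $(a_i)$ be a dense sequence in $A$. By the above we can choose inductively algebras $B_n$ among the $D_j$, finite generating sets $G_n\subseteq B_n$, and \sh s $\gamma_n\colon B_n\to B_{n+1}$ such that
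\[
\dist(a_i,G_n)<1/n\quad(i\le n),\qquad \gamma_n(G_n)\subseteq G_{n+1},\qquad \|\gamma_n(b)-b\|<2^{-n}\quad(b\in G_n).
\]
The limit $\beta_n(b)=\lim_{l\to\infty}(\gamma_l\circ\cdots\circ\gamma_n)(b)$ exists in $A$ for $b\in G_n$, and hence for all $b\in B_n$. The \sh s $\beta_n$ satisfy $\beta_n=\beta_{n+1}\circ\gamma_n$, and $\|\beta_n(b)-b\|\le2^{1-n}$ for $b\in G_n$. So the algebras $\beta_n(B_n)$ increase and have dense union. They are building blocks by Lemma~\ref{lm:image}.
\end{proof}

\section{An absorption theorem for \sh s}

Throughout this section $A$ is a separable, nuclear, $\cO_\infty$-absorbing \Cs{}, and $B$ is an arbitrary \Cs{}. We show that an ideal-preserving zero homotopy of $A$ forces each \sh{} $A\to B$ to absorb all those that generate smaller ideals.

The first lemma is due to Kirchberg and R\o rdam; see \cite[Lemma~7.18]{KR2}, \cite[Proposition~4.2]{KR3} and also \cite[Theorem~3.3]{GabeO2}. Their argument becomes shorter when both maps are multiplicative.

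\begin{lemma}\label{lm:HB}
Let $\varphi,\tau\colon A\to B$ be \sh s with $\tau(a)\in I_B(\varphi(a))$ for all $a\in A$. Then there are contractions $v_n\in B$ with $v_n^*\varphi(a)v_n\to\tau(a)$ for all $a\in A$.
\end{lemma}

\begin{proof}
We first show that $\tau$ lies in the point-norm closure of the convex set of maps $V(a)=\sum_{i=1}^mb_i^*\varphi(a)b_i$, where $b_i\in B$. Let $a_1,\dots,a_l\in A$ and $f_1,\dots,f_l\in B^*$. By the Hahn--Banach theorem it suffices to approximate the number $\sum_jf_j(\tau(a_j))$ by numbers $\sum_jf_j(V(a_j))$.

Write each $f_j$ as a linear combination of positive functionals, and let $(\pi,H,\xi)$ be the GNS representation of the sum of all these positive functionals. With $C=\pi(B)'$, there are $c_j\in C$ such that $f_j(b)=\langle\pi(b)c_j\xi,\xi\rangle$ for $b\in B$ \cite[2.5.1]{Dix}. As $A$ is nuclear, the formulas
\[
\Phi(a\otimes c)=\pi(\varphi(a))c,\qquad \Psi(a\otimes c)=\pi(\tau(a))c
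\]
define representations of $A\otimes C$. If $\Phi(a\otimes c)=0$, then the ideal $\{b\in B:\pi(b)c=0\}$ contains $\varphi(a)$. It therefore contains $\tau(a)$, so $\Psi(a\otimes c)=0$. By (D), $\ker\Phi\subseteq\ker\Psi$.

It follows that $\langle\Psi(\cdot)\xi,\xi\rangle$ is a weak-$^*$ limit of finite sums of functionals $\langle\Phi(\cdot)\eta,\eta\rangle$ \cite[3.4.2]{Dix}. Since $\xi$ is cyclic, we may take each $\eta$ of the form $\pi(b)\xi$. For $z=\sum_ja_j\otimes c_j$ we have
\[
\langle\Psi(z)\xi,\xi\rangle=\sum_jf_j(\tau(a_j)),\qquad
\langle\Phi(z)\pi(b)\xi,\pi(b)\xi\rangle=\sum_jf_j(b^*\varphi(a_j)b).
\]
This gives the required approximation.

Now let $F\subseteq A$ be finite and $\ep>0$. Choose a positive contraction $e\in A$ with $\|eae-a\|<\ep$ for $a\in F$. Choose $V$ as above with $\|V(x)-\tau(x)\|<\ep$ for $x\in eFe\cup\{e^2\}$. By (B) there are isometries $s_1,\dots,s_m\in\cM(A)$ with orthogonal ranges whose commutators with $F$ are as small as we like. Put $v=\sum_i\varphi(s_ie)b_i$. Then $v^*v=V(e^2)$ has norm less than $1+\ep$, and
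\[
v^*\varphi(a)v=\sum_{i,j}b_i^*\varphi(es_i^*as_je)b_j
\]
is as close as we like to $V(eae)$ for $a\in F$. So we can arrange that $\|v^*\varphi(a)v-\tau(a)\|<2\ep$ for $a\in F$. Dividing $v$ by $(1+\ep)^{1/2}$ gives a contraction, with error at most $(2+\|a\|)\ep$.
\end{proof}

\begin{lemma}\label{lm:summand}
Let $\varphi\colon A\to B$ and $\tau\colon A\to M_N(B)$ be \sh s such that $\tau(a)\in M_N(I_B(\varphi(a)))$ for all $a\in A$. For every finite $F\subseteq A$ and $\ep>0$ there is a map $\chi\colon A\to M_N(B)$ with $d_F(\varphi,\tau\oplus\chi)<\ep$.
\end{lemma}

\begin{proof}
Replacing $B$ by $M_N(B)$ and $\varphi$ by $\varphi\oplus0$, we may assume that $N=1$. For a contraction $v\in B$ put $p=(1-vv^*)^{1/2}$ and $q=(1-v^*v)^{1/2}$. The Halmos dilation $u$ of $v$ is a unitary in $M_2(\widetilde B)$, and for $x\in B$ we have
\begin{equation}\label{eq:halmos}
u=\begin{pmatrix}v&p\\q&-v^*\end{pmatrix},\qquad
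u^*\begin{pmatrix}x&0\\0&0\end{pmatrix}u=\begin{pmatrix}v^*xv&v^*xp\\pxv&pxp\end{pmatrix}.
\end{equation}
Apply this to $x=\varphi(a)$ and the contractions $v_n$ of Lemma~\ref{lm:HB}. The upper left entry tends to $\tau(a)$, and
\[
\|p_nxv_n\|^2=\|v_n^*x^*xv_n-(v_n^*xv_n)^*(v_n^*xv_n)\|\to\|\tau(a^*a)-\tau(a)^*\tau(a)\|=0.
\]
The same computation for $a^*$ shows that $v_n^*xp_n\to0$. So $\chi(a)=p_n\varphi(a)p_n$ works for large $n$.
\end{proof}

\begin{theorem}\label{thm:absorb}
Suppose that $A$ is zero-homotopic in an ideal-system preserving way. If $\varphi,\psi\colon A\to B$ are \sh s with $\psi(a)\in I_B(\varphi(a))$ for all $a\in A$, then $\varphi\oplus\psi\sim\varphi$.
\end{theorem}

\begin{proof}
Let $F\subseteq A$ be finite and $\ep>0$. Choose $N$ such that $\|\rho_{j/N}(a)-\rho_{(j-1)/N}(a)\|<\ep$ for $a\in F$ and $1\le j\le N$. Put $\psi_j=\psi\circ\rho_{j/N}$ and
\[
\tau=\psi_0\oplus\psi_1\oplus\cdots\oplus\psi_{N-1}.
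\]
Since $\psi_0=0$ and $\psi_N=\psi$, we have $\tau\oplus\psi=0\oplus\psi_1\oplus\cdots\oplus\psi_N$. Deleting the zero summand and comparing term by term gives $d_F(\tau\oplus\psi,\tau)<\ep$.

The homotopy preserves ideals, so $\psi_j(a)\in\psi(I_A(a))\subseteq I_B(\varphi(a))$ for all $a\in A$. Lemma~\ref{lm:summand} therefore provides $\chi$ with $d_F(\varphi,\tau\oplus\chi)<\ep$. In the list
\[
\varphi\oplus\psi,\qquad \tau\oplus\chi\oplus\psi,\qquad \tau\oplus\chi,\qquad \varphi,
\]
consecutive maps have $d_F$-distance less than $\ep$. Hence $d_F(\varphi\oplus\psi,\varphi)<3\ep$.
\end{proof}

\begin{corollary}\label{cor:unique}
Suppose that $A$ is zero-homotopic in an ideal-system preserving way.
\begin{enumerate}
\item[(i)] If $\varphi,\psi\colon A\to B$ are \sh s with $I_B(\varphi(a))=I_B(\psi(a))$ for all $a\in A$, then $\varphi\sim\psi$.
\item[(ii)] If $A$ is stable, then $A\cong A\otimes\cO_2$.
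\end{enumerate}
\end{corollary}

\begin{proof}
(i). By Theorem~\ref{thm:absorb}, $\varphi\sim\varphi\oplus\psi\sim\psi\oplus\varphi\sim\psi$.

(ii). Theorem~\ref{thm:absorb} gives $\Id_A\oplus\Id_A\sim\Id_A$. Let $F\subseteq A$ be finite and $\ep>0$. By Lemma~\ref{lm:stable} there is a unitary $1\times2$ matrix $(t_1,t_2)$ over $\cM(A)$ with
\[
\|t_1at_1^*+t_2at_2^*-a\|<\ep,\qquad a\in F.
\]
Unitarity means that $t_1,t_2$ are isometries with $t_1t_1^*+t_2t_2^*=1$. Multiplying on the right by $t_i$, or on the left by $t_i^*$, shows that $t_i$ and $t_i^*$ commute with $F$ up to $\ep$. Now apply (B).
\end{proof}

\section{The main result: a model built from cones}

We now construct almost multiplicative maps $A\to A$ that factor through building blocks and almost preserve the norm in every primitive quotient. The main theorem then follows from Corollary~\ref{cor:unique}.

\begin{proposition}\label{prop:model}
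Let $A$ be a stable \Cs{}, each of whose primitive quotients embeds into a \Cs{} that is homotopic to zero. Let $F\subseteq A$ be finite and $\ep>0$. Then there are a building block $B$, a completely positive contraction $\varphi\colon A\to B$ and a \sh{} $\iota\colon B\to A$ such that $\theta=\iota\circ\varphi$ satisfies
\[
\|\theta(ab)-\theta(a)\theta(b)\|\le\ep,\qquad \big|\,\|\theta(a)\|_Q-\|a\|_Q\big|\le2\ep
\]
for all $a,b\in F$ and all $Q\in\Prim(A)$.
\end{proposition}

\begin{proof}
\emph{Step 1: one primitive ideal.} Fix $P\in\Prim(A)$, and embed $A/P$ into a \Cs{} $D$ with a zero homotopy $\{\sigma_t\}$. Apply (C) to the compact set $\{\sigma_t(a+P):a\in F,\ t\in[0,1]\}$ to get $\mu\colon D\to M_k$. Define
\[
\varphi_P\colon A\to C_0((0,1],M_k),\qquad \varphi_P(a)(t)=\mu(\sigma_t(a+P)).
\]
This completely positive contraction is multiplicative on $F$ up to $\ep$, and
\begin{equation}\label{eq:phiP}
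\|a\|_P-\ep<\|\varphi_P(a)(1)\|\le\|\varphi_P(a)\|\le\|a\|_P,\qquad a\in F.
\end{equation}

By (F), the set
\[
U_P=\{Q\in\Prim(A):\|a\|_Q>\|a\|_P-\ep\ \text{ for all }a\in F\}
\]
is an open neighbourhood of $P$. So the intersection of the primitive ideals outside $U_P$ is not contained in $P$. Choose a positive element $x$ in this intersection with $\|x\|_P=2$. Put $h=\min\{x,1\}$ and $V_P=\{Q:\|x\|_Q>1\}$. Then $V_P$ is an open neighbourhood of $P$, and
\[
h\in Q\ \text{ for }Q\notin U_P,\qquad \|h\|_Q=1\ \text{ for }Q\in V_P.
\]
Functional calculus defines a \sh{}
\[
\iota_P\colon C_0((0,1])\otimes M_k\to A\otimes M_k,\qquad \iota_P(f\otimes y)=f(h)\otimes y.
\]
For $g\in C_0((0,1],M_k)$, with $g(0)=0$, the norm $\|\iota_P(g)\|_Q$ is the maximum of $\|g(t)\|$ over the spectrum of $h+Q$. Thus $\theta_P=\iota_P\circ\varphi_P$ satisfies, for $a\in F$,
\begin{align}
\|\theta_P(a)\|_Q&\le\|a\|_Q+\ep&&\text{for all }Q\in\Prim(A),\label{eq:upper}\\
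\|\theta_P(a)\|_Q&>\|a\|_P-\ep&&\text{for all }Q\in V_P.\label{eq:lower}
\end{align}
Indeed, the left side of \eqref{eq:upper} is zero if $Q\notin U_P$. If $Q\in U_P$, it is at most $\|a\|_P<\|a\|_Q+\ep$ by \eqref{eq:phiP}. For $Q\in V_P$ the spectrum of $h+Q$ contains $1$, so \eqref{eq:lower} also follows from \eqref{eq:phiP}.

\emph{Step 2: a finite cover.} For $a\in F$ and integers $j\ge1$, the sets
\[
K_{a,j}=\{Q\in\Prim(A):\|a\|_Q\ge j\ep\}
\]
are quasi-compact by (F), and only finitely many are non-empty. Cover each $K_{a,j}$ by finitely many sets $V_P$ with $P\in K_{a,j}$. Let $P_1,\dots,P_m$ be all the primitive ideals so chosen. (If there are none, take $B=0$.) By adding zeros we may assume that they all have the same matrix size $k$. Let $B$ be the direct sum of $m$ copies of $C_0((0,1],M_k)$, let $T$ be a unitary $1\times mk$ matrix over $\cM(A)$, and put
\[
\varphi=(\varphi_{P_1},\dots,\varphi_{P_m}),\qquad
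\iota(g_1,\dots,g_m)=T\big(\iota_{P_1}(g_1)\oplus\cdots\oplus\iota_{P_m}(g_m)\big)T^*.
\]
Then $\theta=\iota\circ\varphi$ is multiplicative on $F$ up to $\ep$, and $\|\theta(a)\|_Q=\max_i\|\theta_{P_i}(a)\|_Q$.

Let $a\in F$ and $Q\in\Prim(A)$. By \eqref{eq:upper}, $\|\theta(a)\|_Q\le\|a\|_Q+\ep$. For the lower bound we may assume that $j\ep\le\|a\|_Q<(j+1)\ep$ for some $j\ge1$. Then $Q\in V_{P_i}$ for some $P_i\in K_{a,j}$, and \eqref{eq:lower} gives
\[
\|\theta(a)\|_Q>j\ep-\ep>\|a\|_Q-2\ep.\qedhere
\]
\end{proof}

\begin{theorem}[cf.\ Theorem 5.12 of \cite{KR3}]\label{thm:main}
Let $A$ be a separable, nuclear, strongly purely infinite \Cs{} that is zero-homotopic in an ideal-system preserving way. Then $A\cong A\otimes\cO_2\otimes\cK$, and $A$ is the inductive limit of a sequence
\[
C_0((\Gamma_1,v_1),M_{k_1})\to C_0((\Gamma_2,v_2),M_{k_2})\to C_0((\Gamma_3,v_3),M_{k_3})\to\cdots
\]
with injective connecting \sh s, where each $(\Gamma_j,v_j)$ is a finite connected pointed graph. Moreover, each $\Gamma_j$ can be taken to be a star with centre $v_j$.
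\end{theorem}

\begin{proof}
The homotopy descends to every quotient of $A$. A projection that is homotopic to zero is zero, so no quotient of $A$ has a non-zero projection. By (A), the algebra $A$ is purely infinite, stable and $\cO_\infty$-absorbing. Corollary~\ref{cor:unique}~(ii) now gives $A\cong A\otimes\cO_2\otimes\cK$.

Take an increasing sequence of finite sets $F_j$ with dense union in $A$. Apply Proposition~\ref{prop:model} to $F_j$ and $1/j$ to get maps $\theta_j=\iota_j\circ\varphi_j$ that factor through building blocks $B_j$. These maps are completely positive contractions, so by density they induce a \sh{} $\theta\colon A\to A_\infty$, and
\[
\lim_{j\to\infty}\ \sup_{Q\in\Prim(A)}\big|\,\|\theta_j(a)\|_Q-\|a\|_Q\big|=0,\qquad a\in A.
\]
By Lemma~\ref{lm:ideals}, $\theta(a)$ and $a$ generate the same ideal of $A_\infty$ for every $a\in A$. Corollary~\ref{cor:unique}~(i) gives $\theta\sim\kappa$, where $\kappa\colon A\to A_\infty$ is the inclusion.

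Let $F\subseteq A$ be finite and $\ep>0$. Choose a unitary $u\in M_r(\widetilde{A_\infty})$ with $\|u^*\theta(a)u-a\|<\ep$ for $a\in F$. By polar decomposition, $u$ is represented by a sequence of unitaries in $M_r(\widetilde A)$. Hence $d_F(\theta_j,\Id_A)<\ep$ for some $j$. Lemma~\ref{lm:stable}, with $n=1$, gives a unitary $T\in\cM(A)$ such that
\[
\dist(a,T\iota_j(B_j)T^*)\le\|a-T\theta_j(a)T^*\|<\ep,\qquad a\in F.
\]
By Proposition~\ref{prop:local}, $A$ is the closure of the union of an increasing sequence of building blocks.
\end{proof}

\section{Applications}

An \emph{AH$_0$-algebra} is an inductive limit of finite direct sums of algebras $C_0(X,M_k)$ with $X$ locally compact. For a separable, nuclear, stable, $\cO_\infty$-absorbing \Cs{}, Question~1.2 of \cite{KR3} asks, among other things, whether it must be an AH$_0$-algebra if all its quotients are homotopic to zero, or if they are merely projectionless. Combining our argument with theorems of Gabe, we answer the first question, and the second for $\cO_2$-absorbing algebras.

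\begin{theorem}\label{thm:O2}
For a separable, nuclear, $\cO_2$-absorbing \Cs{} $A$ the following are equivalent.
\begin{enumerate}
\item[(i)] No quotient of $A$ has a non-zero projection.
\item[(ii)] $A$ is the closure of the union of an increasing sequence of building blocks.
\item[(iii)] $A$ is an AH$_0$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $A$ absorbs $\cO_\infty$, and all its quotients are purely infinite \cite{KR1}. Clearly (ii) implies (iii). That (iii) implies (i) is noted in \cite{KR3}: a non-zero projection in a purely infinite \Cs{} is infinite, and quotients of AH$_0$-algebras have no infinite projections.

Assume (i). Then $A$ is stable by (A). The last two paragraphs of the proof of Theorem~\ref{thm:main} give (ii), once we have checked the hypothesis of Proposition~\ref{prop:model} and the conclusion of Theorem~\ref{thm:absorb}, from which Corollary~\ref{cor:unique}~(i) follows.

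A separable, purely infinite \Cs{} without non-zero projections has no non-empty compact open subset in its primitive ideal space \cite[Proposition~2.7]{PR}. A separable, exact \Cs{} with this property embeds into $C_0((0,1],\cO_2)$ \cite[Theorem~A]{GabeAF}. Both results apply to every quotient of $A$, so the hypothesis of Proposition~\ref{prop:model} holds.

In the proof of Theorem~\ref{thm:absorb} the homotopy served only to produce $\tau$. Here we can take $\tau=\psi$, provided that $\psi\oplus\psi\sim\psi$. To see this, let $F\subseteq A$ be finite. Choose a positive contraction $e\in A$ that is almost a unit for $F$. By (B), choose generators $t_1,t_2\in\cM(A)$ of a unital copy of $\cO_2$ that almost commute with $F\cup F^*$. Let $v\in M_2(B)$ be the contraction with first row $(\psi(t_1e),\psi(t_2e))$ and second row zero. For $a\in F$ and $x=\psi(a)\oplus0$, the three elements
\[
v^*xv-\psi(a)\oplus\psi(a),\qquad (1-vv^*)x,\qquad x(1-vv^*)
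\]
are then as small as we like. So are $px$ and $xp$, where $p=(1-vv^*)^{1/2}$, and \eqref{eq:halmos} gives $\psi\sim\psi\oplus\psi$.
\end{proof}

\begin{corollary}
Let $A$ be a separable, nuclear, $\cO_\infty$-absorbing \Cs{} all of whose quotients, including $A$ itself, are homotopic to zero. Then $A$ is an inductive limit of building blocks.
\end{corollary}

\begin{proof}
For each ideal $J$ the extension $0\to J\to A\to A/J\to0$ is semisplit, by nuclearity. The six-term exact sequence then shows that $J$ is $KK$-equivalent to zero. A separable, nuclear, strongly purely infinite \Cs{} all of whose ideals are $KK$-equivalent to zero absorbs $\cO_2$ \cite{GabeLift}. So Theorem~\ref{thm:O2} applies.
\end{proof}

Unlike Theorem~\ref{thm:main}, this corollary depends on Kirchberg's classification, through \cite{GabeLift}.

\end{document}
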